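# Orbital measures and partial time reversal: strict positivity of the Onsager matrix

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $N$ particles subject to external fields and to a Gaussian thermostat. We show that their symmetric matrix of transport coefficients is positive definite, uniformly in the observation time, if the equilibrium dynamics has one time-symmetric hyperbolic ergodic component on which no current is a coboundary. Neither uniform hyperbolicity nor any decay of correlations is needed. The matrix given by the periodic orbit expansion is positive definite too, when the normalization of that expansion is bounded. For any number of sufficiently small hard balls, of any masses and in any dimension $d\ge2$, we verify the conditions on the dynamics. In particular, the mean square displacement of each ball grows at least linearly in time. The appendix constructs the periodic orbits used in this verification.

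## 1 Introduction

The dynamical proofs of the Onsager reciprocal relations (OR) for stationary states rely on strong chaotic properties. They cover Anosov and axiom-A systems [1,2], some rapidly mixing partially hyperbolic systems [3], and the periodic Lorentz gas [4]. Rondoni and Cohen [5] postulated instead that the stationary currents are given by a periodic orbit expansion (POE) which can be differentiated with respect to the fields. They obtained $L_{kl}=L_{lk}$ and $L_{kk}\ge0$, and left strict positivity open. Their conclusions are thus compatible with $L=0$.

The usual proof of strict positivity starts from fast decay of correlations, and deduces that a current with vanishing Green–Kubo integral is a coboundary. This has been done for the planar Lorentz gas [6], under a complexity hypothesis in higher dimension [7], and very recently without that hypothesis in dimension three [8]. Transport in a fluid of two disks is treated in Ref. [9]. For three or more hard balls, Simányi has proved hyperbolicity and ergodicity [10–12], but we know of no lower bound on a transport coefficient, or of a result excluding subdiffusion.

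Here we obtain such bounds with no information on correlations. Let $L(T)$ be the linear response matrix of the currents averaged over a time $T$. Its symmetry is a known consequence of reversibility (Theorem 1). The new results are the following.

- Under three conditions on the equilibrium dynamics alone, $L(T)\ge c\,\mathbf 1$ for some $c>0$ and all large $T$ (Theorem 2).
- Under the same conditions, and if the POE has bounded normalization, the transport matrix of Ref. [5] is positive definite (Theorem 3).
- The three conditions hold for $N$ hard balls of diameter $\sigma<1/N$ in the unit torus (Theorem 4).

We give no upper bound on $L(T)$, and $c$ depends on $N$.

In Ref. [5] each periodic orbit is paired with its time reverse. We reverse only a short piece of a long trajectory, as Sieber and Richter did in semiclassical theory [13]. This changes the integrated current, and it can be done at a number of places proportional to $T$. Bounding fluctuations from below through many local modifications is a familiar idea for independent random variables [14,15], and our final inequality is of Cramér–Rao type. The main work is to show that the modifications of a deterministic trajectory are sufficiently independent.

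## 2 Properties of transport coefficients from orbital measures

### 2.1 Preliminaries

As in Ref. [5], the particles move on a $d$-dimensional torus according to

$$
\dot{\mathbf q}_i=\frac{\mathbf p_i}{m_i},\qquad \dot{\mathbf p}_i=\boldsymbol\Phi_i(\mathbf q)+\mathbf F_i(G)-\alpha\,\mathbf p_i,\qquad \alpha=\frac1{2K}\sum_i\frac{\mathbf p_i\cdot\mathbf F_i(G)}{m_i}. \tag{1}
$$

The interactions $\boldsymbol\Phi_i$ are conservative and may include hard cores, and $K$ is the kinetic energy. We take the forces $\mathbf F_i$ linear in the fields $G=(G_k)$. The currents are $J=\nabla_G\alpha$, so that $\alpha=G\cdot J$. We suppose that $J$ is bounded on the energy surface $\Omega$, as it is for hard balls.

Let $\mu$ be the normalized Liouville measure on $\Omega$ and $S^G_t$ the flow. The phase space contraction rate is $\gamma\alpha$, with $\gamma=dN-1$. If $\sum_i\mathbf F_i=0$ and the interactions are translation invariant, we set the total momentum to zero and factor out uniform translations; then $\gamma=d(N-1)-1$. In both cases we take $\gamma>0$. Define

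$$
Q^G_T=\int_0^TJ\circ S^G_t\,dt,\qquad \langle J\rangle_T(G)=\frac1T\int Q_T^G\,d\mu,\qquad L_{kl}(T)=\partial_{G_l}\langle J_k\rangle_T\big|_{G=0},
$$

and write $Q_T=Q^0_T$.

### 2.2 Conditions

All our conditions refer to $G=0$. We represent the flow, up to a null set, by an invertible Poincaré map $f$ with bounded return time $\tau$. Finitely many charts identify the section with a bounded open set $\mathcal P\subset\mathbb R^D$. The invariant probability induced by $\mu$ is $d\nu=\varrho\,dp$, and $\varphi(p)$ is the integral of $J$ from $p$ to $fp$. We choose units in which $\tau\le1$ and $|J|\le1$.

Let $r(p)$ be the supremum of the numbers $r\le1$ with the following property. The ball of radius $r$ around $p$ lies in $\mathcal P$; on it $f,\tau,\varphi,\log\varrho$ are $C^2$; and these functions, their first two derivatives and $(Df)^{-1}$ are bounded there by $1/r$. If there is no such number, set $r(p)=0$. The function $r$ is 1-Lipschitz.

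**Condition 1 (Regular and reversible section).** *The function $\log r$ is $\nu$-integrable. Time reversal induces a $\nu$-preserving involution $\iota$ such that, almost everywhere,*

$$
f\iota f=\iota,\qquad \tau\circ\iota f=\tau,\qquad \varphi\circ\iota f=-\varphi .
$$

**Condition 2 (One chaotic component).** *There is an ergodic component $\mathcal C=\iota\,\mathcal C$ of $f$, with $\nu(\mathcal C)>0$, on which no Lyapunov exponent vanishes.*

**Condition 3 (No trivial current).** *There is no unit vector $\xi$ for which $\xi\cdot\varphi=u-u\circ f$ on $\mathcal C$, with $u$ measurable.*

Condition 1 is of the kind used in Pesin theory with singularities [16], and it allows grazing collisions. Condition 2 allows regular islands. Condition 3 cannot be dropped from Eq. (16) below: if it fails, $\xi\cdot Q_T$ stays bounded in probability on the component.

We shall use two elementary bounds. Let $F$ be any of $Df,\tau,\varphi,\log\varrho$, and let $r=\min\{r(p),r(p')\}>0$. Treating $|p-p'|<r$ and $|p-p'|\ge r$ separately gives

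$$
|F(p')-F(p)|\le\frac{2|p'-p|}{r^2},\qquad |fp'-fp-Df(p)(p'-p)|\le\frac{3|p'-p|^2}{r^3}. \tag{2}
$$

### 2.3 Derivation of the Onsager reciprocity relations

The argument of this subsection is known [17,18], and does not use Conditions 1–3. Apply $S_T^G$ and then reverse the momenta. The resulting map is an involution which changes the sign of $Q_T^G$, and its Jacobian is $\exp(-\gamma G\cdot Q_T^G)$. With hard cores it is defined almost everywhere, by the usual flux argument. A change of variables gives

$$
\int Q_T^G\,d\mu=\frac12\int Q_T^G\left(1-e^{-\gamma G\cdot Q_T^G}\right)d\mu .
$$

Now $|Q_T^G|\le T$, and $Q_T^G\to Q_T$ almost everywhere as $G\to0$. Dominated convergence yields:

**Theorem 1.** *For every $T>0$, the current $\langle J\rangle_T$ is differentiable at $G=0$, and*

$$
L_{kl}(T)=\frac{\gamma}{2T}\int Q_{T,k}\,Q_{T,l}\,d\mu=L_{lk}(T). \tag{3}
$$

### 2.4 Strict positivity of transport coefficients

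We now bound (3) from below. First we decompose $\nu$ into orbital measures, and call two trajectories partners if they differ appreciably only near one time (Steps 1 and 2). Then we show that distant modifications nearly commute, which gives a variance bound (Steps 3 and 4). Finally we produce many partners by partial time reversal (Steps 5 and 6).

Fix $\lambda>0$ such that all exponents on $\mathcal C$ exceed $2\lambda$ in modulus, and put $\varepsilon=\lambda/10$. Let $\Pi(p)$ be the projection onto the stable space $E^s(p)$ along the unstable space $E^u(p)$.

**Step 1. Orbital measures.** Let $B_0$ be the orthogonal projection onto the first $\dim E^s$ coordinates, and $B_1=1-B_0$. After a generic rotation of the coordinates, $B_0$ is injective on $E^s$ and $B_1$ on $E^u$, almost everywhere in $\mathcal C$. This follows from Fubini's theorem.

For sequences $x=(x_0,\dots,x_n)$ with all $r(x_i)>0$, set

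$$
\Psi_0(x)=B_0x_0+B_1x_n,\qquad \Psi_i(x)=x_i-f(x_{i-1})\quad(1\le i\le n).
$$

We call $x$ a *trajectory* if $\Psi_i(x)=0$ for $i\ge1$, and then identify it with $x_0$. Let $H_x=D\Psi(x)$. If $H_x$ is invertible, we call $x$ *nondegenerate* and put

$$
\Gamma_x=H_x^{-1},\qquad \pi(x)=\varrho(x_0)/|\det H_x| .
$$

Elimination gives $|\det H_x|=|\det(B_0+B_1Df^n(x_0))|$, which is the Jacobian of $x_0\mapsto\Psi_0(x)$. Hence, on nondegenerate trajectories,

$$
\int\chi\,d\nu=\int db\sum_{x:\,\Psi_0(x)=b}\pi(x)\,\chi(x). \tag{4}
$$

Thus $\nu$ is there an exact superposition of weighted orbital measures.

Place the indices $0,\dots,n$ on a circle, and let $|i-j|$ denote the cyclic distance. For a matrix $Y$ with $D\times D$ blocks $Y_{ij}$, define

$$
q_j(Y)=\sum_ie^{\lambda|i-j|}|Y_{ij}|,\qquad \|Y\|=\sum_jq_j(Y),\qquad \|Y\|_k=\sum_je^{-\varepsilon|j-k|}q_j(Y).
$$

For any weights with $|h_i-h_j|\le|i-j|$, the triangle inequality gives

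$$
q_j(YY')\le\sum_iq_i(Y)e^{\lambda|i-j|}|Y'_{ij}|,\qquad \sum_ie^{\lambda h_i}|(Yv)_i|\le\sum_jq_j(Y)e^{\lambda h_j}|v_j| . \tag{5}
$$

In particular $\|YY'\|\le\|Y\|\|Y'\|$ and $\|YY'\|_k\le\|Y\|\|Y'\|_k$. The trace norm of $Y$ is at most $D\|Y\|$. Therefore $|\det(1+Y)|\le e^{D\|Y\|}$, and $\log\det(1+Y)=O(\|Y\|)$ when $\|Y\|\le1/2$.

**Step 2. Partners.** For nondegenerate trajectories $x,y$, put

$$
a^k_i(x)=\frac{e^{-\varepsilon|i-k|}}{r(x_i)}+\sum_je^{\lambda|i-j|-\varepsilon|j-k|}|(\Gamma_x)_{ij}|,
$$

$$
a_i^k(x,y)=a^k_i(x)+a^k_i(y)+e^{\lambda|i-k|}|x_i-y_i|,\qquad \mathcal N_k(x,y)=\sum_ia_i^k(x,y).
$$

Fix $M>1$. We call $x,y$ *$k$-partners* if $\Psi_0(x)=\Psi_0(y)$ and $\mathcal N_k(x,y)\le M$. In Steps 2–4, the constants $C$ depend only on $M,\lambda,D$.

For $k$-partners we have the following bounds, and the same with $x$ and $y$ exchanged:

$$
1/r(x_i),\ q_i(\Gamma_x)\le Me^{\varepsilon|i-k|},\qquad |x_i-y_i|\le Me^{-\lambda|i-k|}. \tag{6}
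$$

The only nonzero blocks of $U=H_y-H_x$ are $U_{i+1,i}$. By (2) they are at most $Ce^{-(\lambda-2\varepsilon)|i-k|}$, so

$$
q_i(\Gamma_xU),\ q_i(\Gamma_yU)\le Ce^{-\lambda|i-k|/2}. \tag{7}
$$

Since $\Gamma_yH_x=1-\Gamma_yU$, Eq. (7) and Eq. (2) for $\log\varrho$ give $\pi(y)/\pi(x)\le C$.

Let $y\ne y'$ be $k$-partners of $x$, and $v=y'-y$. Then $H_yv$ consists of the Taylor remainders in (2). Applying $\Gamma_y$ and using (5) and (6), we get

$$
\sum_ie^{\lambda|i-k|}|v_i|\le C\sup_i\left(e^{4\varepsilon|i-k|}|v_i|\right)\sum_ie^{\lambda|i-k|}|v_i| .
$$

So the supremum is at least $1/C$. Since $|v_i|\le2Me^{-\lambda|i-k|}$,

$$
|y_i-y_i'|\ge1/C\quad\text{for some $i$ with }|i-k|\le C. \tag{8}
$$

Consequently $x$ has at most $C$ $k$-partners.

**Step 3. Distant modifications nearly commute.** Let $y$ be a $k$-partner of $x$, and $z$ an $l$-partner of $x$. Put $h=|k-l|$ and

$$
\mathcal E=e^{-\varepsilon h}+\sum_ie^{-\lambda|i-l|/2}a^k_i(x,y)+\sum_ie^{-\lambda|i-k|/2}a^l_i(x,z).
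$$

No rate of decay in $h$ is claimed for $\mathcal E$. However, $\mathcal N_k\le M$ and the number of partners is bounded. Summing the second term first over $l,z$, and the third first over $k,y$, we obtain for every $x$

$$
\sum_{k,l}\sum_{y,z}\mathcal E\le Cn. \tag{9}
$$

Fix a unit vector $\xi$, and write $\Phi(x)=\sum_{i<n}\xi\cdot\varphi(x_i)$ and $\Theta(x)=\sum_{i<n}\tau(x_i)$.

*Claim. If $\mathcal E\le1/C$, there is a nondegenerate trajectory $w$ with $\Psi_0(w)=\Psi_0(x)$ such that*

$$
|w_i-z_i|\le(M+1)e^{-\lambda|i-k|},\qquad \mathcal N_l(y,w)\le\mathcal N_l(x,z)+C\mathcal E, \tag{10}
$$

$$
|F(w)-F(y)-F(z)+F(x)|\le C\mathcal E\qquad\text{for }F=\Phi,\ \Theta,\ \log\pi. \tag{11}
$$

Let $h_i=\max\{|i-k|,|i-l|\}$, so that $h_i\ge h/4+|i-k|/2$. We look for

$$
w=y+z-x+e,\qquad |e|_*:=\sum_ie^{\lambda h_i}|e_i|\le1 .
$$

The first bound in (10) then holds automatically.

Say that $i$ is on the $k$-side if $|i-k|\le|i-l|$. There, $|w_i-y_i|$ and $|z_i-x_i|$ are at most $(M+1)e^{-\lambda h_i}$. As $h$ is large, (6) shows that this is less than half of both $r(y_i)$ and $r(x_i)$. On the other side the same holds with $y$ and $z$ exchanged.

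Hence the second differences of $Df,\tau,\varphi,\log\varrho$ at site $i$ are at most $Ce^{-(\lambda-\varepsilon)h_i}$. This proves (11) for $\Phi$, for $\Theta$, and for the term $\log\varrho(x_0)$ of $\log\pi$. It also gives

$$
\|\Gamma_xR\|\le Ce^{-\varepsilon h},\qquad R=H_w-H_y-H_z+H_x .
$$

With $U=H_y-H_x$ and $V=H_z-H_x$, write

$$
\Gamma_xH_w=Y-Z,\qquad Y=(1+\Gamma_xV)(1+\Gamma_xU),\qquad Z=\Gamma_xV\Gamma_xU-\Gamma_xR .
$$

Here $Y^{-1}=(1-\Gamma_yU)(1-\Gamma_zV)$, so $\|Y^{-1}-1\|\le C$. By (5) and (7),

$$
\|\Gamma_xV\Gamma_xU\|\le C\sum_ie^{-\lambda|i-l|/2}a^k_i(x).
$$

Therefore $\|Y^{-1}Z\|\le C\mathcal E$.

Consider the map $e\mapsto e-Y^{-1}\Gamma_x(\Psi(w)-\Psi(x))$. Its derivative is $Y^{-1}Z$, so it is a contraction in $|\cdot|_*$. At $e=0$, row $0$ of $\Psi(w)-\Psi(x)$ vanishes. For $i$ on the $k$-side, row $i+1$ equals

$$
-\int_0^1\big[Df(y_i+tv_i)-Df(x_i+tv_i)\big]v_i\,dt,\qquad v=z-x .
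$$

By (2) and (6), its modulus times $q_{i+1}(\Gamma_x)e^{\lambda h_{i+1}}$ is at most

$$
Ce^{-(\lambda-3\varepsilon)|i-k|}e^{\lambda|i-l|}|v_i|\le Ce^{-\lambda|i-k|/2}a^l_i(x,z).
$$

The other side is symmetric. The image of $0$ thus has norm at most $C\mathcal E$, and there is a fixed point with $|e|_*\le C\mathcal E$. It defines a nondegenerate trajectory $w$ with the required boundary value. The identity

$$
\frac{\det H_w\det H_x}{\det H_y\det H_z}=\det(1-Y^{-1}Z)
$$

completes the proof of (11).

It remains to compare the three kinds of terms in $\mathcal N_l(y,w)$ and $\mathcal N_l(x,z)$.

- The distance terms differ in total by at most $|e|_*$, because $w-y=z-x+e$.
- Since $r$ is 1-Lipschitz, $|1/r(y_i)-1/r(x_i)|\le Ce^{-\lambda|i-k|/2}/r(x_i)$. The same holds with $w,z$ in place of $y,x$, since $1/r(w_i)\le2Me^{\varepsilon|i-k|}$ on both sides. The weighted sums of these differences are at most $C\mathcal E$.
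- We have $\Gamma_y=\Gamma_x-\Gamma_yU\Gamma_x$ and $\Gamma_w=(1-Y^{-1}Z)^{-1}(\Gamma_z-\Gamma_yU\Gamma_z)$. By (5) and (7), $\|\Gamma_yU\Gamma_x\|_l+\|\Gamma_yU\Gamma_z\|_l\le C\mathcal E$. Hence $\|\Gamma_y-\Gamma_x\|_l+\|\Gamma_w-\Gamma_z\|_l\le C\mathcal E$.

This proves the claim.

**Step 4. A variance bound.** Let $\Delta$ denote the value at $y$ minus the value at $x$, and let $[t]=\min\{1,\max\{t,0\}\}$. For $k$-partners define

$$
\kappa_k(x,y)=\operatorname{sgn}(\Delta\Phi)\,\big[|\Delta\Phi|-5\big]\,\big[2-|\Delta\Theta|\big]\,\big[M-\mathcal N_k(x,y)\big],
$$

and put $\kappa_k=0$ for all other pairs. Let

$$
W_k(x)=\sum_y\kappa_k(x,y)\sqrt{\pi(y)/\pi(x)},
$$

with $W_k=0$ on degenerate trajectories. By Step 2, $|W_k|\le C$. The kernel $\kappa_k$ is antisymmetric, while $\sqrt{\pi(x)\pi(y)}$ is symmetric. So (4) gives, for bounded $\chi$,

$$
-\int\chi\,W_k\,d\nu=\frac12\int\sum_y\kappa_k(x,y)\sqrt{\pi(y)/\pi(x)}\;\Delta\chi\;d\nu(x). \tag{12}
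$$

We apply this to $\chi=W_l$. Split $W_l=W_l^+-W_l^-$ according to the sign of $\kappa_l$, and fix $k$-partners $x,y$.

To each $l$-partner $z$ of $x$ with small $\mathcal E$, Step 3 assigns a trajectory $w$. This assignment is injective, by (8) at site $l$ and the first bound in (10). By (10) and (11), the term of $w$ in $W_l^\pm(y)$ is at least the term of $z$ in $W_l^\pm(x)$, less $C\mathcal E$. If $\mathcal E$ is not small, the term of $z$ is itself at most $C\mathcal E$. Thus

$$
W_l^\pm(x)-W_l^\pm(y)\le C\sum_z\mathcal E .
$$

By the symmetry of the pair weights, the integral of $|\Delta W_l^\pm|$ over $k$-partners is twice that of the positive part of the left-hand side. Equations (12) and (9) now give, for any set $I$ of sites,

$$
\int\Big(\sum_{k\in I}W_k\Big)^2d\nu\le Cn. \tag{13}
$$

**Step 5. Gluing.** We need a form of Katok's shadowing lemma [19] which also controls $\Gamma$. Along the orbit of $p$, put

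$$
g_{ij}=Df^{\,i-j}\,\Pi\quad(i\ge j),\qquad g_{ij}=-Df^{\,i-j}(1-\Pi)\quad(i<j),
$$

evaluated at $f^jp$. Let $\mathcal C_\ell$ consist of the $p\in\mathcal C$ such that $B_0|_{E^s(p)}$ and $B_1|_{E^u(p)}$ have inverses bounded by $\ell$ and, for all $i,j\in\mathbb Z$ with the ordinary distance,

$$
|g_{ij}|\le\ell e^{-2\lambda|i-j|+\varepsilon|j|/2},\qquad 1/r(f^jp)\le\ell e^{\varepsilon|j|/2}.
$$

By Condition 1 and the Oseledets–Pesin estimates [16], these sets increase to almost all of $\mathcal C$. Call $p,p'$ *$\delta$-close* if $|p-p'|+|\Pi(p)-\Pi(p')|\le\delta$.

Let $\tilde x=(\tilde x_0,\dots,\tilde x_n)$ be made of at most three orbit pieces, each of length at least $n_0$ and with both ends in $\mathcal C_\ell$. The *cuts* are $0$, $n$ and the junctions. At each junction $c$, assume that the end $f(\tilde x_{c-1})$ of one piece is $\delta$-close to the beginning $\tilde x_c$ of the next. Let $d_i$ be the distance from $i$ to the cuts, and $d_i^*\ge d_i$ its distance to the junctions.

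*Claim. For $n_0$ large and $\delta$ small, depending only on $\ell$, there is a nondegenerate trajectory $y$ with $\Psi_0(y)=\Psi_0(\tilde x)$ and*

$$
\sum_ie^{\lambda d_i^*}|y_i-\tilde x_i|\le C_\ell\,\delta,\qquad 1/r(y_i),\ q_i(\Gamma_y)\le C_\ell\,e^{\varepsilon d_i/2}. \tag{14}
$$

*If $\tilde x$ is already a trajectory, then $y=\tilde x$.*

First solve $H_{\tilde x}v=\zeta$, with $\zeta$ supported at one site $j$. On a piece $[c,c']$ the general solution is

$$
v_i=\mathbf 1_{c<j\le c'}\,g_{ij}\zeta_j+Df^{\,i-c}s+Df^{\,i-c'}u,
$$

where $s$ is stable at the beginning of the piece and $u$ is unstable at its end.

The matching and boundary conditions form a linear system for these vectors. Its diagonal blocks are $(s,u)\mapsto s-u$ at a junction and $(s,u)\mapsto B_0s+B_1u$ at the boundary. Their inverses are bounded in terms of $\ell$, by $\delta$-closeness and the definition of $\mathcal C_\ell$. The remaining blocks are $O(\ell e^{-2\lambda(c'-c)})$.

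Give the unknowns at a cut $c$ the weight $e^{\lambda|c-j|}$. In this norm the remaining blocks are $O(\ell e^{-\lambda n_0})$, and the right-hand side is at most $C_\ell e^{\varepsilon d_j/2}|\zeta_j|$. A Neumann series solves the system. So $H_{\tilde x}$ is invertible, and $q_j(\Gamma_{\tilde x})\le C_\ell e^{\varepsilon d_j/2}$.

Now let $b=(\Psi_0(\tilde x),0,\dots,0)$, and consider $e\mapsto e-\Gamma_{\tilde x}(\Psi(\tilde x+e)-b)$ on the ball $\sum_ie^{\lambda d_i^*}|e_i|\le\sqrt\delta$. Its value at $0$ is $O(\delta)$. Its derivative satisfies $\|\Gamma_{\tilde x}(H_{\tilde x}-H_{\tilde x+e})\|=O(\sqrt\delta)$. The fixed point gives $y$ and (14).

**Step 6. Partial time reversal.** Given $\eta>0$, choose $\ell$ such that $\nu(\mathcal C\setminus\mathcal C_\ell)<\eta/4$ and $\nu(\mathcal C_\ell\cap\iota\mathcal C_\ell)>0$. Take $n_0$ and a small $\delta$ as in Step 5. By partitioning, choose $E\subset\mathcal C_\ell\cap\iota\mathcal C_\ell$ of positive measure such that any two points of $E$, and any two points of $\iota E$, are $\delta$-close.

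Write $\varphi_m=\sum_{i<m}\xi\cdot\varphi\circ f^i$. For almost every $p\in\mathcal C$, the numbers $\varphi_m(p)$ with $f^mp\in\iota E$ are unbounded. Indeed, the set where they are bounded is invariant. If it had full measure in $\mathcal C$, their upper limit $u(p)$ would satisfy $u=\xi\cdot\varphi+u\circ f$, contrary to Condition 3.

So there are $m\ge n_0$ and $E'\subset E$ of positive measure with $f^mE'\subset\iota E$ and $|\varphi_m|>4$ on $E'$. For all directions within $1/(2m)$ of $\xi$ we still have $|\varphi_m|>7/2$. Finitely many pairs $(m,E')$ therefore serve for all $\xi$, and the constants below are uniform in $\xi$.

Let $\bar\tau\le1$ be the mean of $\tau$ on $\mathcal C$. For large $T$, put $n=\lceil2T/\bar\tau\rceil$ and $I=[T/4,T/2]$. Suppose that $x_0,x_n\in\mathcal C_\ell$, $k\in I$ and $x_k\in E'$. Reverse one piece of $x$:

$$
\tilde x_{k+i}=\iota x_{k+m-i}\quad(0\le i<m),\qquad \tilde x_i=x_i\quad\text{otherwise}.
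$$

At the first junction both points lie in $E$, and at the second both lie in $\iota E$. Step 5 gives a trajectory $y$. By Condition 1,

$$
\Delta\Phi=-2\varphi_m(x_k)+O(\delta),\qquad \Delta\Theta=O(\delta),
$$

with errors independent of $m$. Thus $|\Delta\Phi|\ge6$ and $|\Delta\Theta|\le1$, if $\delta$ was chosen small enough. Applying (14) to both $x$ and $y$ bounds $\mathcal N_k(x,y)$ in terms of $\ell$ and $m$. We fix $M$ larger than this bound plus one, so that $|\kappa_k(x,y)|=1$.

Call $x$ *good* if $x_0,x_n\in\mathcal C_\ell$, if $\Theta(x)>T$, and if $x_k\in E'$ for at least $c_1T$ sites $k\in I$, where $c_1=\nu(E')/8$. By the ergodic theorem, the trajectories in $\mathcal C$ that are not good have measure less than $\eta$ for large $T$.

To stop the sum at flow time $T$, let

$$
j(x)=\max\Big\{j\le n:\sum_{i<j}\tau(x_i)\le T\Big\},\qquad \Phi_T(x)=\sum_{i<j(x)}\xi\cdot\varphi(x_i).
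$$

Take any pair with $\kappa_k(x,y)\ne0$ and $k\in I$; say $j(x)\le j(y)$. Since $j(x)\ge\lfloor T\rfloor$, Eqs. (2) and (6) show that the sites $i\ge j(x)$ contribute $o(1)$ to $\Delta\Phi$ and $\Delta\Theta$, uniformly. The steps of $y$ from $j(x)$ to $j(y)$ therefore last at most $1+|\Delta\Theta|+o(1)$. As $|J|\le1$, we get $|\Delta\Phi_T-\Delta\Phi|\le4$ for large $T$.

Hence, for either choice $X=\Phi_T$ or $X=\Phi$, the difference $\Delta X$ has the sign of $\kappa_k$, and $|\Delta X|\ge1$.

Given $\beta\in\mathbb R$ and $\rho>0$, let $\chi$ be $X-\beta$ truncated to $[-\rho-1,\rho+1]$. Every term on the right of (12) is then nonnegative. If $x$ is good and $|X(x)-\beta|\le\rho$, at least $c_1T$ of the sites in $I$ contribute a term of size at least $1/C$. Summing (12) over $I$, and using (13) with the Cauchy–Schwarz inequality, we find

$$
\nu\{x\in\mathcal C:\ |X-\beta|\le\rho\}\le\eta+C_\eta\,\frac{\rho+1}{\sqrt T}\qquad(T\ge T_\eta). \tag{15}
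$$

On the flight that starts at a good $x_0$, the quantity $\xi\cdot Q_T$ differs from $\Phi_T(x)$ by at most $3$. Moreover $\mu$ is a constant multiple of $d\nu\,dt$, and $\tau\le1$. So (15) transfers to the part $\Omega_{\mathcal C}$ of phase space swept out by $\mathcal C$. Together with (3), this proves:

**Theorem 2.** *Under Conditions 1–3,*

$$
\lim_{s\downarrow0}\ \limsup_{T\to\infty}\ \sup_{|\xi|=1,\ \beta\in\mathbb R}\ \mu\big(\Omega_{\mathcal C}\cap\{|\xi\cdot Q_T-\beta|\le s\sqrt T\}\big)=0 . \tag{16}
$$

*Consequently there are $c>0$ and $T_0$ such that $L(T)\ge c\,\mathbf 1$ for all $T\ge T_0$.*

Suppose in addition that stationary currents $\langle J\rangle(G)$ exist, and that $|\langle J\rangle_T(G)-\langle J\rangle(G)|/|G|\to0$ uniformly for small $G\ne0$. This plays the role of Assumption 2.b of Ref. [5]. Then $L(T)$ is Cauchy, and its limit is the derivative of $\langle J\rangle$ at $0$. The stationary transport matrix is therefore symmetric and positive definite.

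### 2.5 Strict positivity in the periodic orbit expansion

Let $\omega$ run over the unstable fixed points of $f^n$ whose orbits avoid the singularities. Let $\tau_\omega$ and $\mathbf I_\omega$ be the sums of $\tau$ and $\varphi$ over $n$ steps, and $\Lambda_{\omega,u}$ the modulus of the product of the expanding eigenvalues of $Df^n(\omega)$. Under the assumptions of Ref. [5], with orbits grouped by their number of returns to $\mathcal P$, the transport matrix is a positive multiple of the limit of

$$
A^{(n)}=\frac{\sum_\omega\Lambda_{\omega,u}^{-1}\,\mathbf I_\omega\mathbf I_\omega^{\mathsf T}}{\sum_\omega\Lambda_{\omega,u}^{-1}\,\tau_\omega}.
$$

We bound the numerator by closing typical trajectories. Fix $\ell,\delta,E$ as in Step 6. By Khintchine's recurrence theorem, $\nu(E\cap f^{-n}E)\ge\nu(E)^2/2$ for infinitely many $n$. Apply (15) with $X=\Phi$ and $\eta=\nu(E)^2/8$. For some $s>0$, all large such $n$ and all $\xi$, the set

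$$
\mathcal X=\{x:\ x_0,x_n\in E,\ |\Phi(x)|>s\sqrt n\}
$$

has measure at least $\nu(E)^2/4$.

For $x\in\mathcal X$, repeat Step 5 with the boundary equation $y_0-y_n=0$, treating site $0$ as the junction. The boundary block is now $(s,u)\mapsto s-u$. We obtain a periodic point $\omega=y_0$ satisfying (14), and $\xi\cdot\mathbf I_\omega=\Phi(x)+O(1)$.

The linear estimate of Step 5 also holds, at $x$ and hence at $y$, for the boundary operator $v_0-zv_n$ with $z$ complex and $1/2\le|z|\le2$. So $Df^n(\omega)$ has no eigenvalue in this annulus. Writing $H^{\rm per}_y$ for the periodic version of $H_y$, we get

$$
2^{-D}\Lambda_{\omega,u}\le|\det(1-Df^n(\omega))|=|\det H_y^{\rm per}|\le C|\det H_x| .
$$

The last inequality follows from $\|\Gamma_x(H_y^{\rm per}-H_x)\|\le C$. Since $\varrho$ is bounded on $E$, we conclude that $\pi(x)\le C\Lambda_{\omega,u}^{-1}$.

Two trajectories in $\mathcal X$ with the same $\omega$ and the same $\Psi_0$ are $0$-partners, for a suitable fixed $M$. By Step 2 their number is bounded. The variable $b$ in (4) ranges over a bounded set, so the part of $\mathcal X$ assigned to $\omega$ has measure at most $C\Lambda^{-1}_{\omega,u}$. Summing over $\omega$ gives

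$$
\sum_\omega\Lambda_{\omega,u}^{-1}(\xi\cdot\mathbf I_\omega)^2\ge cn .
$$

As $\tau_\omega\le n$, we have proved:

**Theorem 3.** *Assume Conditions 1–3, and that $\sum_\omega\Lambda_{\omega,u}^{-1}$ is bounded in $n$. Then $A^{(n)}\ge c\,\mathbf 1$ for some $c>0$ and infinitely many $n$. If Assumptions 1 and 2 of Ref. [5] also hold, the symmetric transport matrix obtained there is positive definite; in particular $L_{kk}>0$ for all $k$.*

Boundedness of the sum is a weak form of the usual sum rule of cycle expansions, according to which it tends to $1$.

### 2.6 Hard balls

Consider $N\ge2$ balls of diameter $\sigma<1/N$ and masses $m_i>0$ in $\mathbb R^d/\mathbb Z^d$, $d\ge2$. Let $\sum_i\mathbf F_i(G)=0$, and let $G\mapsto(\mathbf F_i(G))_i$ be injective. At $G=0$ the reduced system is a billiard with cylindrical scatterers in the torus $\mathcal Z/\mathcal L$. Here $\mathcal Z$ is $\mathbb R^{dN}$ modulo uniform translations, and $\mathcal L$ is the image of $\mathbb Z^{dN}$.

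A displacement of the positions is *neutral* for an orbit segment if it leaves the sequence of velocities unchanged. An orbit is *sufficient* if, on some segment, only the flow direction is neutral. We use two published results.

**(a)** If the interior of the configuration space is connected, the hard ball flow is ergodic and its transversal Lyapunov exponents are nonzero. It also satisfies the Chernov–Sinai Ansatz: the forward orbit of almost every singular collision is sufficient [10–12]. (Ref. [12] states its result for arbitrary masses and writes out the proof for equal ones.)

**(b)** Consider a semi-dispersing billiard with algebraic scatterers which satisfies the Ansatz and the local regularity conditions on singularities of Ref. [21], as hard balls do. Then every point with a nonsingular sufficient orbit has a neighbourhood contained, up to a null set, in one ergodic component [20–22]. These hypotheses pass to finite covers of the torus.

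*Condition 1.* Let the section consist of the collisions and of the crossings of the faces of a fundamental cell of $\mathcal L$. Then $\tau$ is bounded, and time reversal acts as required. The section is semialgebraic. Cut it into finitely many semialgebraic graphs of bounded slope over coordinate planes, so that $\varrho$ is bounded.

In these charts $f,\tau,\varphi,\varrho$ are semialgebraic. Outside a closed semialgebraic set $\mathcal S\supset\partial\mathcal P$ of lower dimension, they are smooth, $\varrho>0$, and $Df$ is invertible. The Łojasiewicz inequality [23, §2.6] gives $r\ge c\operatorname{dist}(\cdot,\mathcal S)^b$ for some $b$. Finally, $\mathcal S$ lies in the zero set of a nonzero polynomial, and the logarithm of the modulus of such a polynomial is locally integrable. Hence $\log r$ is integrable.

*Condition 2.* By (a), it suffices to check connectedness. Order the first coordinates of the centres around the circle, and deform the gaps linearly to $1/N$. The distance between two of these coordinates never falls below the smaller of its initial value and $1/N>\sigma$, so no contact occurs. The other coordinates can then be moved freely. Put the second coordinate of ball $i$ at $i/N$, which frees the first coordinates as well. Every configuration is thus joined to a standard one.

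*Condition 3.* Suppose that it fails for $\xi$, and regard $\mathbf F=(\mathbf F_i(\xi))_i\ne0$ as a linear form on $\mathcal Z$. The phase space lifted to $\mathcal Z$ then carries a flow-invariant function

$$
\mathcal U=\mathbf F\cdot\mathbf q+u,
$$

with $u$ measurable and $\mathcal L$-periodic.

We apply Hopf's argument. Two typical points of a local stable manifold return simultaneously, at arbitrarily large times, to a compact set of large measure on which $u$ is continuous. Hence $\mathcal U$ takes the same value at both. The same holds on unstable manifolds. By absolute continuity [16], $\mathcal U$ is constant on a set of positive measure, and we normalize that constant to $0$.

By ergodicity, $\mathcal U$ takes its values almost everywhere in $\mathcal G=\mathbf F\cdot\mathcal L$, a finitely generated subgroup of $\mathbb R$. The Appendix gives a nonsingular sufficient periodic orbit whose displacement $\mathbf z\in\mathcal L$ satisfies $\mathbf F\cdot\mathbf z\ne0$. Choose a positive integer $j$ with $\mathbf F\cdot\mathbf z\notin j\mathcal G$.

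The function $\mathcal U$ modulo $j\mathcal G$ is invariant on the finite cover $\mathcal Z/j\mathcal L$. By (b), it is almost everywhere constant near a lifted point of the periodic orbit. Flowing for one period shows that it has the same value near the translate of that point by $\mathbf z$. But this translation adds $\mathbf F\cdot\mathbf z\notin j\mathcal G$, a contradiction. The use of winding periodic orbits and larger tori to prove nondegeneracy goes back to the Lorentz gas [7,8].

Theorem 2 therefore applies, with $\Omega_{\mathcal C}=\Omega$. For the forces $\mathbf F_j=(\delta_{ij}-m_j/\sum_km_k)\,G$ with $G\in\mathbb R^d$, the integrated current is a constant multiple of the unwrapped displacement of ball $i$. We have obtained:

**Theorem 4.** *For $N\ge2$ hard balls of arbitrary masses and diameter $\sigma<1/N$ in the unit torus of dimension $d\ge2$, with forces as above, there are $c>0$ and $T_0$ such that*

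$$
L(T)=L(T)^{\mathsf T}\ge c\,\mathbf 1\qquad(T\ge T_0).
$$

*Equation (16) holds on the whole phase space. For every ball $i$, every unit vector $\mathbf e$ and all $T\ge T_0$,*

$$
\int\big(\mathbf e\cdot(\mathbf q_i(T)-\mathbf q_i(0))\big)^2d\mu\ge cT .
$$

## 3 Discussion

1. Equation (16) is stronger than a bound on the variance. It shows that typical trajectories spread at least as $\sqrt T$, so the positivity is not due only to rare long flights.

2. In Theorem 4 the fields are sent to zero before $T\to\infty$. For this gas the opposite order cannot be used for all fields, because of collisionless attractors of the kind discussed in Refs. [24,25].

   To see this, take all forces parallel to $\mathbf e_2$. Start ball $i$ near $(i/N)\mathbf e_1$, with the vector of all velocities close to a positive multiple of $(\mathbf F_i/m_i)_i$. In free flight $\alpha$ is nondecreasing, and the transversal velocity obeys $\dot{\mathbf v}_\perp=-\alpha\mathbf v_\perp$. The total transversal displacement is at most $|\mathbf v_\perp(0)|/\alpha(0)$. So an open set of initial conditions never collides, and carries a current whose size does not decrease with the field.

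   A stationary current common to almost all initial conditions would thus be discontinuous at $G=0$. Assumptions 1 and 2 of Ref. [5] cannot both hold for such forces, whereas Theorem 4 covers them.

3. The restriction $N\sigma<1$ is used only for connectedness and in the Appendix. Conditions 1 and 2 hold for every diameter at which the interior of the configuration space is connected. For those diameters, either the conclusions of Theorem 4 hold, or some nontrivial combination of relative displacements stays bounded in probability. We expect that the second alternative never occurs. Ergodicity of all finite covers would exclude it.

4. We have not shown that $L(T)$ converges or stays bounded. It need not do so: two small disks form a Lorentz gas with infinite horizon, which is superdiffusive [26]. Our constant $c$ comes from the ergodic theorem and is not explicit. A lower bound that survives the thermodynamic limit would require modifications that are local in space as well as in time.

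## Appendix

Let $N\sigma<1$, $\sum_i\mathbf F_i=0$ and $\mathbf F\ne0$. We construct a nonsingular sufficient periodic orbit with $\mathbf F\cdot\mathbf z\ne0$. The balls form a ring around the torus in the direction $\mathbf e_1$ and pass an impulse along it, while winding rapidly in the direction $\mathbf e_2$. We may ignore the values of the total momentum and energy, since these can be adjusted by a Galilean transformation and a rescaling of time. Indices are taken modulo $N$.

*Parameters.* Label the axes so that the numbers $\mathbf F_i\cdot\mathbf e_2$ are not all zero. For $\eta\in\mathbb R^N$ and $s$ near $1$, put

$$
t_i=\tfrac12+m_i(s\eta_i+c),
$$

with $c$ determined by $\sum_it_i=1$. The $\eta$ for which all $t_i\in(0,1)$ at $s=1$ form a nonempty open set. Choose a rational $\eta$ in this set, with distinct entries and $\sum_i\eta_i\mathbf F_i\cdot\mathbf e_2\ne0$. Let $n_i=R\eta_i$ be integers, with $R$ large.

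The period is $1$. Balls $i$ and $i+1$ collide at time $T_i=t_1+\dots+t_i$, with contact vector $\sigma\mathbf n$ and impulse $P\mathbf n$, where $\mathbf n=\cos\theta\,\mathbf e_1+\sin\theta\,\mathbf e_2$. The velocity of ball $i$ is

$$
\mathbf v_i^+=n_i\mathbf e_2+(1-t_i)\frac{P\mathbf n}{m_i}\quad\text{on }(T_{i-1},T_i),\qquad \mathbf v_i^-=n_i\mathbf e_2-t_i\frac{P\mathbf n}{m_i}\quad\text{otherwise}.
$$

Its displacement in one period is $n_i\mathbf e_2$, so $\mathbf F\cdot\mathbf z\ne0$.

*Existence.* The collisions are elastic if $\mathbf n\cdot(\mathbf v_i^++\mathbf v_i^-)$ is independent of $i$. The contacts close up around the torus if $\sum_it_i\mathbf v_i^++N\sigma\mathbf n\in\mathbf e_1+\mathbb Z\mathbf e_2$. With $b=\sum_it_i(1-t_i)/m_i$, these requirements read

$$
R\sin\theta=sP,\qquad (Pb+N\sigma)\cos\theta=1,\qquad \sum_it_in_i+\tan\theta\in\mathbb Z .
$$

For large $R$, the first two equations have a solution continuous in $s$, with $\theta=O(1/R)$ and $P=(1-N\sigma)/b+o(1)>0$. The sum $\sum_it_in_i$ is affine in $s$, with slope $R\sum_im_i(\eta_i-\bar\eta)^2$, where $\bar\eta$ is the mass-weighted mean of the $\eta_i$. The intermediate value theorem solves the third equation.

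*Absence of singularities.* The collision times are distinct, and the normal relative speeds $\frac P2(m_i^{-1}+m_{i+1}^{-1})$ are positive. The first coordinates of the balls sweep consecutive intervals of the circle. These have lengths $Pt_i(1-t_i)\cos\theta/m_i$ and are separated by gaps $\sigma\cos\theta$. For large $R$, balls that are not neighbours never meet.

Across the $i$th gap, the first coordinates of the two neighbours differ by at least $\sigma\cos\theta+c'|t-T_i|$, with time measured modulo $1$ and $c'>0$ independent of $R$. This exceeds $\sigma$ unless $|t-T_i|=O(R^{-2})$. During that interval their relative position is $\sigma\mathbf n+O(1/R)$, and its component along $\mathbf n$ exceeds $\sigma$ for $t\ne T_i$. Other periodic images are farther than $\sigma$, because $\sigma<1/2$. So there are no other contacts.

*Sufficiency.* Let $(\delta\mathbf q_i)$ be neutral on a segment of several periods. At a collision of $i$ and $i+1$ there is a number $a$, the advance of the collision, such that $\delta\mathbf q_i-\delta\mathbf q_{i+1}=a(\mathbf v_i-\mathbf v_{i+1})$. Each of the two displacements jumps by $a$ times the jump of the corresponding velocity [11].

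Let $\mathbf n^\perp=-\sin\theta\,\mathbf e_1+\cos\theta\,\mathbf e_2$. The components $\delta\mathbf q_i\cdot\mathbf n^\perp$ never change, and $(\mathbf v_i-\mathbf v_{i+1})\cdot\mathbf n^\perp=(n_i-n_{i+1})\cos\theta\ne0$. So the collision at $T_i$ has the same advance $a_i$ in every period.

In one period $\delta\mathbf q_i$ changes by $(a_{i-1}-a_i)P\mathbf n/m_i$. Comparing two successive collisions of $i$ and $i+1$ gives

$$
\frac{a_{i-1}-a_i}{m_i}=\frac{a_i-a_{i+1}}{m_{i+1}}\qquad\text{for all }i .
$$

The numerators sum to zero, so this common value vanishes and all advances are equal. After subtracting a multiple of the flow direction, all advances are zero, and then all the $\delta\mathbf q_i$ coincide. This is a uniform translation, which is zero in $\mathcal Z$. The orbit is therefore sufficient.
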